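\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\bp}{\boldsymbol{\phi}}
\newcommand{\ein}{\boldsymbol{\hat e}_3}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\hc}{h_{\rm cal}}

\title{The stability threshold of axisymmetric chiral skyrmions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the set of background fields for which the axisymmetric skyrmion of a planar chiral magnet is linearly stable. There is a single critical field $h_*\in(1/2,\pi^2/16)$. The skyrmion is stable modulo translations for every $h>h_*$ and unstable for every $0<h<h_*$. At $h_*$ the kernel of the Hessian gains exactly two elliptic modes. The main tool is a monotonicity property of the Hessian along the family of skyrmions.
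\end{abstract}
\maketitle

\section{Introduction and main results}

The magnetization $\m:\R^2\to\mathbb S^2$ of a chiral magnet in a perpendicular field $h>0$ has the energy
\[
E(\m)=\int_{\R^2}\frac12|\nabla\m|^2+\m\cdot(\nabla\times\m)+\frac h2|\m-\ein|^2\dif x .
\]
Its basic topological soliton is the axisymmetric skyrmion
\[
\m_0(re^{\mathrm i\psi})=\big(e^{\mathrm i(\psi+\pi/2)}\sin\theta(r),\cos\theta(r)\big),
\]
a critical point of degree $-1$, where
\begin{equation}\label{ode}
\theta''+\frac{\theta'}r-\frac{\sin\theta\cos\theta}{r^2}+\frac2r\sin^2\theta-h\sin\theta=0,
\qquad\theta(0)=\pi,\quad\theta(\infty)=0.
\end{equation}
By a \emph{profile} we mean a finite energy solution of \eqref{ode} with $\theta'<0$. On $H^1$ tangent fields along $\m_0$ the Hessian of $E$ is
\[
\cH(\bp)=\int_{\R^2}|\nabla\bp|^2+2\bp\cdot(\nabla\times\bp)
+\big(h\,\m_0\cdot\ein-|\nabla\m_0|^2-2\m_0\cdot(\nabla\times\m_0)\big)|\bp|^2\dif x .
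\]

Li and Melcher \cite{LM} proved that $\m_0$ is linearly stable for $h\gg1$. Ibrahim and Shimizu \cite{IS2} obtained $\cH\ge0$ for $h\ge8$. Recently Li \cite{Li} proved stability and global minimality in the homotopy class for $h\ge16/9$, and Duan \cite{Du} proved global minimality for $h\ge\hc$. Here $\hc\in(\pi^2/16,1)$, numerically $0.729$, is the field below which their calibration fails. A related calibration for the anisotropy energy is due to Di Fratta, Muratov, Simon and Slastikov \cite{DMSS}.

In the physics literature the skyrmion is found to lose stability by an elliptic deformation \cite{BH,LBS,SG}, at $h\approx0.56$ according to \cite{SG}. An exact threshold is known for the quartic potential, where the skyrmion is explicit \cite{IS1}, and instability is known for nearby potentials \cite{IS2}. We know of no proof of instability in the present model. Our main result settles linear stability for all fields.

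\begin{theorem}\label{thm1}
For every $h>0$ there is exactly one profile. There is a number
\[
\frac12<h_*<\frac{\pi^2}{16}
\]
with the following properties.
\begin{itemize}
\item[(i)] If $h>h_*$, there is $c_h>0$ such that $\cH(\bp)\ge c_h\|\bp-\bp_0\|_{H^1}^2$ for all $H^1$ tangent fields, where $\bp_0$ is the $L^2$ projection of $\bp$ onto $\mathrm{span}\{\partial_1\m_0,\partial_2\m_0\}$. This span is the kernel of the Jacobi operator, which is Fredholm of index zero.
\item[(ii)] If $h=h_*$, then $\cH\ge0$. Its kernel is spanned by $\partial_1\m_0$, $\partial_2\m_0$ and two fields of angular order $2$, and has dimension four.
\item[(iii)] If $0<h<h_*$, then $\cH(\bp)<0$ for a field $\bp$ of angular order $2$.
\end{itemize}
\end{theorem}

We use the Fourier reduction of \cite{LM}, which goes back to \cite{Mi,INSZ}, and write the Hessian as the second variation of the calibration identity of \cite{Du,Li,DMSS}. Below $\hc$ this integrand is indefinite in the core of the skyrmion. Two Riccati inequalities give stability at $h=\pi^2/16$ and instability for $h\le1/2$. The main point is that there is only one transition in between. If perturbations are written as displacements, parametrized by the target sphere, then a suitable multiple of the Hessian is monotone in $h$.

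The nonlinear results of \cite{LM} extend accordingly.

\begin{theorem}\label{thm2}
Let $h>h_*$. There is $c_h'>0$ such that
\[
E(\m)-E(\m_0)\ge c_h'\inf_{x\in\R^2}\|\m(\cdot-x)-\m_0\|_{H^1}^2
\]
for all $\m$ sufficiently close to $\m_0$ in $H^1$. Moreover, the moving solitons of \cite[Theorem 3]{LM}, driven by small spin transfer torques, exist near $\m_0$. For $h<h_*$ the skyrmion is not a local minimizer.
\end{theorem}

For $h<\pi^2/16$ the energy is unbounded below in degree $-1$ \cite[Theorem 1.2]{Du}, so the skyrmion is metastable for $h_*<h<\pi^2/16$. We do not obtain a closed formula for $h_*$, and we do not address global minimality for $\pi^2/16\le h<\hc$.

Section \ref{s2} collects preliminaries. Sections \ref{s3}, \ref{s4} and \ref{s5} treat stability, instability and monotonicity. The theorems are proved in Section \ref{s6}, and the appendices contain the estimates for the profile. No numerical solution of \eqref{ode} is used. Decimal constants are exact unless they are said to be rounded.

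\section{Preliminaries}\label{s2}

\subsection{The polar profile}
We use three known facts.
\begin{itemize}
\item A profile exists for every $h>0$, and the corresponding $\m_0$ is smooth \cite[Proposition 4.1]{Li}.
\item Every profile satisfies $\theta=\pi-p_0r+O(r^3)$ with $p_0>0$, decays exponentially, and has $-\theta'/\theta=\sqrt h+1/(2r)+O(r^{-2})$ at infinity \cite[Lemma 2.2]{Du}.
\item For $h\ge1/2$ the profile is unique, $p_0/\sqrt h$ is continuous and strictly increasing in $h$, and it equals $1$ at some $\hc\in(\pi^2/16,1)$ \cite[Theorem 1.2]{Du}.
\end{itemize}
Put $S=\sin\theta$, $C=\cos\theta$, $t=\log r$ and $y=1+C\in(0,2)$. Any of $r,t,\theta,y,C$ may serve as the independent variable, and subscripts denote derivatives. Let $R$ be the radius at which $y=1$. Define
\begin{gather*}
p=-\theta',\quad q=\frac Sr,\quad w=2\sqrt h\sin\frac\theta2,\quad a=p+q,\quad
B=p^2+q^2-w^2,\quad b=\frac B{2pq},\\
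\lambda=\frac pq,\quad l=\frac1\lambda,\quad\Lambda=\lambda+l,\quad\varrho=\frac1q,\quad\Omega=\frac wq,\quad
\nu=2\varrho-h\varrho^2,\quad s=rS-C,\\
G=S^2(\lambda^2-1),\qquad\Phi=\frac r2(p^2-q^2-w^2),\qquad Z=(2-y)\varrho=\frac{rS}y .
\end{gather*}
Then $\partial_t=\lambda S^2\partial_y=-\lambda S\partial_\theta$ and
\[
2\lambda b=\lambda^2+1-\Omega^2,\qquad hr^2=\tfrac y2\Omega^2,\qquad b=l+\Phi/(pS).
\]
The functions $G$ and $\Phi$ vanish at $r=0$ and $r=\infty$, and $b\to1/2$ as $r\to\infty$. Equation \eqref{ode} gives
\begin{gather}
q_t=-q-pC,\qquad p_t=-p-qC+2S^2-hrS,\qquad B_t=2pq(2s-\Lambda),\label{pq}\\
G_y=2S^2\nu,\qquad\lambda_t=C(\lambda^2-1)+S^2\nu,\qquad(\log Z)_y=-(1-l)/S^2,\label{G}\\
\Phi_\theta=\frac{p^2+w^2-q^2}{2p}-2S^2=w-2S^2+\frac{(p-w)^2-q^2}{2p}.\label{Phi}
\end{gather}
Finally, set
\[
f=\int_0^\theta(w-2S^2)\dif\theta=4\sqrt h\Big(1-\cos\frac\theta2\Big)-\theta+SC,
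\qquad L=\Big(1+\frac{4y(3-y)}{3(2-y)}\Big)^{1/2}.
\]
The next two propositions are proved in Appendix \ref{A}.

\begin{proposition}\label{P1}
For every $h>0$ the profile is unique and depends smoothly on $h$. Moreover:
\begin{itemize}
\item[(i)] At fixed $\theta$, the function $\sqrt h\,r$ is nonincreasing in $h$.
\item[(ii)] $\lambda\ge1$ and $p\le w+q$, so $b\le1$. The set $\{b<-1\}=\{a<w\}$ is empty or a bounded interval $(0,r_*)$, on which $(w^2-a^2)_t<0$.
\item[(iii)] $\lambda^2-1\le(L^2-1)/(2h)$. If $y\le1$, then $\lambda^2-1\le\pi y\varrho$. If $y\le1.06$, then $h\varrho\le2$.
\item[(iv)] $\Phi\le f$ wherever $b\ge-1$. If $C\ge0$, then $hr^2\le\frac y2(\lambda^2-1)+\frac\pi2rS$.
\item[(v)] If $h\le5/8$, $C\ge0$ and $\lambda\le1.9$, then $\lambda_t>0$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{P2}
Let $h\ge1/2$.
\begin{itemize}
\item[(i)] $q$ is strictly decreasing in $r$. If $y\le1$, then $\lambda\le1+y$ and $Z\le R\big(\frac{2(2-y)}{1+y}\big)^{1/3}$. If $C\ge0$, then $r\ge Re^{0.47C}$.
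\item[(ii)] There is $h_0\in(0.5,0.532)$ at which $R=2.45$. At $h_0$ we have $s<2.49$, and $\lambda\ge1+0.78y$ and $Z\ge3.5-1.05y$ for $y\le1$.
\item[(iii)] At $h=\pi^2/16$ we have $2rS\le6.14y-2.02y^2$ for $y\le1$. For $C\ge0$ we have $l\le0.58$ and $2rS\le4.12+2.39C-1.36C^2$.
\end{itemize}
\end{proposition}

\subsection{Fourier expansion}
Expand the components of $\bp$ along $(\cos\psi,\sin\psi,0)$ and $\partial_\theta\m_0$ in Fourier series in $\psi$, and write the coefficients of order $k$ as $qv$ and $pu$. The computation in \cite[Section 3]{LM} uses only \eqref{ode}. Up to positive factors, it splits $\cH$ into one copy of $\cH_0$ and two copies of each $\cH_k$, $k\ge1$, where
\begin{equation}\label{Hk}
\cH_k(u,v)=\int p^2u_t^2+q^2v_t^2+(k^2-1)(p^2u^2+q^2v^2)-2pq\,sN\dif t
\end{equation}
and $N=2kuv-u^2-v^2$. Pairs with compact support in $(0,\infty)$ are dense for the $H^1$ norm of $\bp$. Translations correspond to $k=1$ and $u=v=\mathrm{const}$.

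Let $D_1=ku-v$ and $D_2=kv-u$. Then $(k^2-1)u^2=D_1^2+N$, $(k^2-1)v^2=D_2^2+N$ and $N_t=2(u_tD_2+v_tD_1)$. By \eqref{pq}, for every locally Lipschitz function $\delta$ and compactly supported $u,v$,
\begin{equation}\label{HB}
\cH_k=\int p^2(u_t^2+D_1^2)+q^2(v_t^2+D_2^2)+(B+\delta)(u_tD_2+v_tD_1)+\tfrac12\delta_tN\dif t .
\end{equation}

We call $\cH_k$ \emph{positive} if it is nonnegative with trivial kernel. Suppose that, on compactly supported pairs, $\cH_k$ dominates the integral of a nonnegative form in $(u_t,v_t,D_1,D_2)$ which is definite for large $r$. By Fatou's lemma, these four quantities vanish for large $r$ on any kernel element. Kernel elements solve a linear system of ordinary differential equations. Hence $\cH_k$ is positive if $k\ne1$, and the kernel of $\cH_1$ consists of translations.

\section{Linear stability}\label{s3}

\begin{lemma}\label{L1}
For every $h>0$, $\cH_0$ is positive, and $\cH_1$ is nonnegative with kernel given by translations. If $h\ge\hc$, then $\cH_k$ is positive for all $k\ge2$.
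\end{lemma}
\begin{proof}
Take $\delta=(w^2-a^2)_+$ in \eqref{HB}. By Proposition \ref{P1}(ii), $|B+\delta|\le2pq$ and $\delta_t\le0$. For $k=0,1$ we have $N\le0$. For $h\ge\hc$ we have $p_0^2\ge h$, so $\delta\equiv0$. In both cases the integrand is nonnegative, and it is definite for large $r$ because $b\to1/2$.
\end{proof}

\begin{lemma}\label{L2}
If $h\ge h_0$ and $\cH_2\ge0$, then $\cH_k$ is positive for all $k\ge3$.
\end{lemma}
\begin{proof}
Propositions \ref{P1}(i) and \ref{P2}(ii) give $|s|<2.49$. Hence, by \eqref{Hk},
\[
\cH_k-\cH_2=(k-2)\int(k+2)(p^2u^2+q^2v^2)-4s\,pq\,uv\dif t\ge0.02\int p^2u^2+q^2v^2\dif t.\qedhere
\]
\end{proof}

\begin{proposition}\label{P3}
At $h=\pi^2/16$ the form $\cH_2$ is positive.
\end{proposition}
\begin{proof}
Let $\zeta=(6-\Lambda)/4$, which is positive for $y\le3/2$ by Proposition \ref{P1}(iii). Since $\zeta(\Lambda+\zeta)\le3$, the form
\[
\lambda D_1^2+lD_2^2-\zeta N=3(\lambda u^2+lv^2)-(\Lambda+\zeta)N
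\]
is nonnegative. Write $\tilde b=(B+\delta)/(2pq)$. Completing squares, we see that the integrand of \eqref{HB} is nonnegative wherever
\begin{equation}\label{ric}
|\tilde b|\le1\qquad\text{and}\qquad\delta_t=-2pq(1-\tilde b^2)\zeta .
\end{equation}
Choose a small radius $r_1$ below the support of $(u,v)$. Solve the differential equation in \eqref{ric} from $\delta=w^2-a^2>0$ at $r_1$ until $\delta$ reaches $0$, and continue $\delta$ by zero. Proposition \ref{P1}(ii) shows that $\tilde b\ge-1$ is preserved. It therefore suffices to prove that $\tilde b\le0$ while $\delta>0$, and that $\delta$ reaches $0$ before $y=3/2$.

We claim that $B+\delta<(\eps-2)q^2$ while $\delta>0$, where
\[
\eps=0.02+1.2y\quad(y\le1),\qquad\eps=1.22+C+C^3\quad(0\le C\le\tfrac12).
\]
This holds at $r_1$. At a point of contact we have $\tilde b=(\eps-2)l/2$, and $(1-\tilde b^2)\zeta\ge1-\tilde b^2-(\Lambda-2)/4$. So by \eqref{pq} a first contact is impossible if
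\begin{equation}\label{bar}
\tfrac12S^2\eps_y-\eps C+4y-\chi-2rS>0,\qquad
\chi=\Big(1-l+\frac{\eps l}2\Big)^2-\frac{3(1-l)^2}{4l}.
\end{equation}

Let $y\le1$. We have
\[
\chi-\tfrac16(\eps+\eps^2)=\big(\tfrac{l^2}4-\tfrac16\big)\eps^2+\big(l-l^2-\tfrac16\big)\eps+(1-l)^2\big(1-\tfrac3{4l}\big).
\]
If $l^2\ge2/3$, the first two terms have nonpositive sum, since $\eps^2\le2\eps$. Otherwise their sum is at most $\frac1{16}(\frac23-l^2)$, since $l-l^2-\frac16\le\frac14(\frac23-l^2)$. As $\frac1{16}(\frac23-l^2)_++(1-l)^2(1-\frac3{4l})<0.01$ on $(0,1]$, we get $\chi\le0.01+\frac16(\eps+\eps^2)$. By Proposition \ref{P2}(iii), the expression in \eqref{bar} is at least $0.0066+0.032y-0.02y^2>0$.

Let $0\le C\le1/2$. Here $\chi$ is increasing in $l\le0.58$ and convex in $\eps$, so
\[
\chi\le(0.42+0.29\eps)^2-0.228\le0.371+0.502(\eps-1.22).
\]
The expression in \eqref{bar} is then at least
\[
0.009-0.112C+1.36C^2-0.502C^3-2.5C^4\ge0.009-0.112C+0.484C^2>0 .
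\]
This proves the claim, and hence $\tilde b\le0$.

At $y=3/2$ we have $r<2.88$ and $f>-0.194$. By \eqref{Phi}, $\Phi\ge f-\int_0^{\pi/3}q^2/(2p)\dif\theta\ge f-0.58/(4r)$. Thus $B/q^2=2+\frac83r\Phi>0>\eps-2$, and $\delta$ must have reached $0$ before.
\end{proof}

\section{Elliptic instability}\label{s4}

\begin{proposition}\label{P4}
If $0<h\le h_0$, then $\cH_2$ takes negative values.
\end{proposition}
\begin{proof}
For $y\le3/2$ let $u>0$ solve $u_t=\xi u$, and let $v=\mu u$ with $\mu=1+y/3$. For $y\ge3/2$ keep $u$ and $v$ constant. The function $\xi$ and an auxiliary function $\Theta$ are given by
\begin{align*}
\xi&=1-1.2y,&\Theta&=-2+2.3y-0.75y^2+0.35y^3&&(y\le1),\\
\xi&=-0.25,&\Theta&=-0.1+1.8C&&(0\le C\le\tfrac12).
\end{align*}
Since $u=O(r)$ at the origin, this defines an $H^1$ field. Put $n=4\mu-1-\mu^2\ge2$ and $\omega=S^2/3$. Adding $(pqu^2\Theta)_t$ to the integrand of \eqref{Hk} gives $pqu^2\mathcal I$, where
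\begin{gather*}
\mathcal I=\lambda A_1+lA_2+2\mu\xi\omega+2\Theta(\xi-1)-2n(S^2\varrho-C),\\
A_1=\xi^2+\omega^2+3+S^2\Theta_y-C\Theta,\qquad A_2=\mu^2(\xi^2+3)+\Theta(S^2\nu-C).
\end{gather*}
We first show that $\mathcal I\le0$. Let $\gamma=\sqrt{h_0/h}\ge1$. Propositions \ref{P1} and \ref{P2} give
\begin{equation}\label{gam}
\varrho\ge\gamma\varrho_*,\qquad\lambda^2-1\le\gamma^2(L^2-1),\qquad L\le\bar\lambda,
\end{equation}
where
\begin{align*}
S^2\varrho_*&=3.5y-1.05y^2,&\bar\lambda&=1+y-y^2/12&&(y\le1),\\
S^2\varrho_*&=2.45+1.15C-1.4C^2,&\bar\lambda&=1.92+C+C^2&&(0\le C\le\tfrac12).
\end{align*}
In the second line we used $e^{0.47C}S\ge(1+0.47C+0.11C^2)(1-0.536C^2)$.

For fixed $\lambda$ and $h$, the expression $\mathcal I$ is nonincreasing in $\varrho$. Indeed, $|\Theta|\le n$ and $\partial\nu/\partial\varrho\le2$, while $\partial\nu/\partial\varrho\ge-2$ where $\Theta<0$, by Proposition \ref{P1}(iii). So $\varrho$ may be replaced by any lower bound.

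\emph{Step 1: $y\le1$.} Let $X=(\lambda^2-1)/(L^2-1)$. By \eqref{gam} and $\lambda^2-1\le\pi y\varrho$,
\[
\varrho/\varrho_*\ge\max\{1,\sqrt X,X/3\},\qquad X\le\gamma^2 .
\]
Let $\lambda_3$ be the value of $\lambda$ at which $X=9$. As functions of $\lambda$, $\sqrt X$ is concave and $X/3$ is convex. Hence the maximum is at least
\[
\gamma_*=1+k_0(\lambda-\bar\lambda)_+,\qquad k_0=\frac2{\lambda_3-L}=\frac{\lambda_3+L}{4(L^2-1)},
\]
and $\gamma_*\le\gamma^2$. Since $L^2\ge1+2y$, we have $\lambda_3+L\ge2+4y$, and therefore
\begin{equation}\label{gain}
2nk_0S^2\varrho_*\ge\tfrac78(2+4y)(2-y).
\end{equation}
Replace $\varrho$ by $\gamma_*\varrho_*$. Then
\[
\nu\ge\varrho_*(2-0.532\varrho_*)\ge1.87-0.17y^2,
\]
and since $\Theta<0$ we may replace $\nu$ by the last expression. Now $A_1$ and $A_2$ are polynomials. With rounded coefficients,
\begin{align*}
A_1&=2+6.5y-6.466y^2+4.256y^3-1.289y^4,\\
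A_2&=2-2.913y+9.576y^2-4.633y^3+1.400y^4-0.009y^5-0.247y^6+0.060y^7 .
\end{align*}
They satisfy $0<A_2\le\bar\lambda A_1$ and $A_1\le\frac78(2+4y)(2-y)$ on $[0,1]$. The first inequality handles $\lambda\le\bar\lambda$. The second, with \eqref{gain}, handles $\lambda\ge\bar\lambda$. They show that $\mathcal I$ is at most its value at $\lambda=\bar\lambda$, $\gamma_*=1$. This value is $-y\Pi(y)/\bar\lambda$, where, with rounded coefficients,
\begin{multline*}
\Pi=1.6133-6.6576y+10.2449y^2-5.6788y^3\\-0.9594y^4+2.0075y^5-0.3039y^6+0.0090y^7 .
\end{multline*}
The coefficients of $\Pi$ in the Bernstein basis $\binom7iy^i(1-y)^{7-i}$ exceed
\[
1.61,\quad0.66,\quad0.19,\quad0.06,\quad0.05,\quad0.07,\quad0.09,\quad0.27 .
\]
Hence $\mathcal I\le0$.

\emph{Step 2: $0\le C\le1/2$.} Replace $\varrho$ by $\gamma\varrho_*$. Then $\nu=\nu_*+2(\gamma-1)\varrho_*$ with $\nu_*=2\varrho_*-h_0\varrho_*^2\le2$, and $\nu_*\ge1.6$ where $\Theta<0$. Therefore
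\[
\mathcal I\le\mathcal I_*(\lambda)-2(\gamma-1)(n-l\Theta)S^2\varrho_*,
\]
where $\mathcal I_*$ is $\mathcal I$ with $\varrho_*$ in its last term and with $A_2$ replaced by
\[
A_2^*=\mu^2(\xi^2+3)+\Theta(2S^2-C)+0.04 .
\]
On this interval $0<A_2^*<8$ and $9<\bar\lambda A_1<11$. For $\lambda\ge\bar\lambda$ we also have $2(n-l\Theta)S^2\varrho_*>11$. Since $\lambda\le\gamma\bar\lambda$, it follows that $\mathcal I\le\mathcal I_*(\bar\lambda)$. Expanding gives
\[
-\bar\lambda\,\mathcal I_*(\bar\lambda)\ge0.37+C-4.07C^2+4.99C^3>0 .
\]

\emph{Step 3: $y\ge3/2$.} Normalize $u=1$, $v=3/2$ on this interval. Outside integrals, all quantities are now evaluated at $y=3/2$. By Steps 1 and 2 and \eqref{pq},
\[
\cH_2\le-0.8pq+\frac{11}8B+\frac14\int_{y>3/2}p^2\dif t+4\int_{y>3/2}q^2\dif t .
\]
From $p\le w+q$, the first integral is at most $r^{-1}\int_0^{\pi/3}(w+q)\dif\theta\le(0.62\Omega+\frac23)q^2$. Proposition \ref{P1}(v) and $(q^2)_t=-2q^2(1+\lambda C)$ bound the second by $q^2/(2+\min\{\lambda,1.9\})$. Thus
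\begin{equation}\label{tail}
\frac{\cH_2}{q^2}\le-0.8\lambda+\frac{11}8(\lambda^2+1-\Omega^2)+0.155\Omega+\frac16+\frac4{2+\min\{\lambda,1.9\}} .
\end{equation}
Propositions \ref{P1}(i) and \ref{P2} give $r\ge3.099\gamma$, so $\Omega^2\ge6.4$. Moreover $f\le-0.223$. By Proposition \ref{P1}(iv), either $b<-1$ or $\lambda b\le1+\frac43rf\le0.08$. In both cases
\[
\Omega^2\ge\max\{6.4,\lambda^2+0.84\}.
\]
The right side of \eqref{tail} is decreasing in $\Omega$, so we insert this bound. The result is negative for $\lambda\le1.9$. On $[1.9,\infty)$ it is largest at $\lambda^2=5.56$, where it is below $-0.07$.
\end{proof}

\section{Monotonicity of the Hessian}\label{s5}

Multiply the helicity term by a parameter $\kappa$. The profile for $(\kappa,h)$ is $r\mapsto\theta(\kappa r)$, where $\theta$ is the profile for $(1,h/\kappa^2)$. On fixed functions $u(\theta)$, $v(\theta)$ the two forms \eqref{HB} with $\delta=0$ differ by the factor $\kappa^2$. Increasing $\kappa$ thus amounts to decreasing $h$.

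A dot denotes $j\,\partial_\kappa$ at $\kappa=1$, with $h$ and $\theta$ fixed, where $j>0$ is a normalizing constant. Put
\[
\alpha=-\frac{\dot p}p,\qquad\beta=-\frac{\dot q}q=\frac{\dot r}r,\qquad\Delta=\beta-\alpha=-\beta_t,\qquad
c=\frac95,\qquad\bar b=\frac{2+l}3 .
\]
The following estimates are proved in Appendix \ref{B}.

\begin{proposition}\label{P5}
Let $h_0\le h\le\hc$. There is $j<1$ such that $\beta=1$ at $r=0$. With this choice:
\begin{itemize}
\item[(i)] $0\le\alpha\le\beta\le1$ and $\Delta\le1-l^2$.
\item[(ii)] $w^2/a^2\le2.012(1+y)^{-5/4}$ for $y\le3/4$, and $b\ge-1$ for $y\ge3/4$.
\item[(iii)] $\Omega^2\ge2$ for $y\le3/2$.
\item[(iv)] $b<\bar b$ and $cb+\lambda\alpha<(c+\beta)\bar b$ for $y\ge3/2$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{P6}
Let $h_0\le h_1<h_2\le\hc$. If $\cH_2\ge0$ at $h_1$, then $\cH_2$ is positive at $h_2$.
\end{proposition}
\begin{proof}
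In the variable $\theta$, formula \eqref{HB} with $\delta=0$ reads
\[
\cH_2=\int_0^\pi\Big[\frac{p^3}qS^2u_\theta^2+pq(D_1^2+S^2v_\theta^2)+\frac{q^3}pD_2^2-BS(u_\theta D_2+v_\theta D_1)\Big]\frac{\mathrm d\theta}S .
\]
For fixed compactly supported $u(\theta)$ and $v(\theta)$ we obtain
\begin{multline}\label{K}
c\cH_2-\dot\cH_2=\int(c+3\alpha-\beta)p^2u_t^2+(c+3\beta-\alpha)q^2D_2^2\\
+(c+\alpha+\beta)(p^2D_1^2+q^2v_t^2)+2pqM(u_tD_2+v_tD_1)\dif t,
\end{multline}
where $M=cb+\lambda\alpha+l\beta$. Let
\[
K=\sqrt{(c+3\alpha-\beta)(c+3\beta-\alpha)}\le c+\alpha+\beta .
\]
We show that $|M|\le K$, with strict inequality for large $r$. The integrand in \eqref{K} is then nonnegative, and definite for large $r$. Integrating this differential inequality in $\kappa$ with an integrating factor, and using the criterion at the end of Section \ref{s2}, proves the proposition.

We shall use the identity, valid for every number $\eta$,
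\begin{equation}\label{KK}
K^2-(c+2\alpha+\eta\Delta)^2=\Delta\big[2(1-\eta)(c+2\alpha)-(3+\eta^2)\Delta\big].
\end{equation}
In particular $K\ge c+2\alpha$.

\emph{Step 1: $M\ge-K$.} This is clear where $b\ge-1$, and it is strict for large $r$. So let $y\le3/4$. Then $\Delta\le1-(1+y)^{-2}<0.68$, and \eqref{KK} gives $K\ge c+2\alpha+\frac25\Delta$. It suffices to prove
\begin{equation}\label{LL}
0.9\Big(\frac{w^2}{a^2}-1\Big)\le\alpha+\frac{1+0.4\lambda}{(1+\lambda)^2}\,\Delta .
\end{equation}
We have $-\beta_y\le l(1-l^2)/S^2$. For $y\le3/5$, using $\lambda\le1+y$,
\[
-\beta_y\le\frac{2+y}{(2-y)(1+y)^3}\le\frac1{(1+y)^2}+\frac y8 .
\]
With $x=1/(1+y)$ this gives $\beta\ge x-y^2/16$. The right side of \eqref{LL} is at least $\beta-0.77(1-x^2)$. By Proposition \ref{P5}(ii) and $x^{5/4}\le\frac34x+\frac14x^2$, it exceeds the left side by at least
\[
0.3173x^2-0.3581x+0.13-y^2/16>0.028-0.0225 .
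\]
For $3/5\le y\le3/4$ we have $-\beta_y\le1/2$, so $\beta\ge1/2$. The right side of \eqref{LL} is then at least $0.22\beta\ge0.11$, while the left side is below $0.107$.

\emph{Step 2: $M\le K$ for $y\le3/2$.} The inequality $M\le c+2\alpha$ is equivalent to
\[
(\lambda-1)^2\alpha+\Delta\le0.9\big(\Omega^2-(\lambda-1)^2\big).
\]
The left side is at most $\max\{1,(\lambda-1)^2\}$. If $\lambda^2\le11/3$, the claim follows from $\Omega^2\ge2$. Otherwise $y>1$ and $\lambda\le\sqrt7$, by Proposition \ref{P1}(iii). Since $h\le1$, we have $\Phi\le f\le0$ for $1\le y\le3/2$. So $\Omega^2\ge\lambda^2-1$, and the right side is at least $1.8(\lambda-1)$, which suffices.

\emph{Step 3: $M<K$ for $y\ge3/2$.} Let $\hat\alpha=\min\{\alpha,\beta\bar bl\}$. Proposition \ref{P5}(iv) gives $M<c\bar b+\lambda\hat\alpha+l\beta$. Since $K$ is increasing in $\alpha\in[0,\beta]$, it suffices to bound this expression by $K(\hat\alpha,\beta)$.

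The pair $(\hat\alpha,\beta)$ lies in the polygon with vertices $(0,0)$, $(0,1-l^2)$, $(l^2,1)$ and $(\bar bl,1)$. As $K$ is concave, we need only check these. The first is trivial. At the other three, $K^2-(c\bar b+\lambda\hat\alpha+l\beta)^2$ equals $1-l$ times, respectively,
\begin{gather*}
2.4-1.44l-1.6l^2+0.8l^3+l^4+l^5,\qquad2.4-3.84l+3l^2+3l^3,\\
\tfrac1{225}(80+496l+375l^2+75l^3).
\end{gather*}
All three are positive on $[0,1]$.
\end{proof}

\section{Spectral gap and Fredholm property}\label{s6}

A tangent field satisfies $|\phi_3|\le|\m_0-\ein||\bp|$, and
\[
\int\bp\cdot(\nabla\times\bp)\dif x=2\int\phi_3(\partial_1\phi_2-\partial_2\phi_1)\dif x .
\]
So for every $h>0$, $\cH$ is a compact perturbation of $\int|\nabla\bp|^2+h|\bp|^2\dif x$ on tangent fields. Consequently the Jacobi operator is Fredholm of index zero, and a nonnegative $\cH$ or $\cH_k$ is coercive on the $L^2$ orthogonal complement of its kernel. In terms of the Fourier coefficients $(qv,pu)$, the form $\cH_2$ acts on a fixed Hilbert space and depends continuously on $h$ in norm.

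\begin{proof}[Proof of Theorem \ref{thm1}]
Uniqueness is part of Proposition \ref{P1}. Let $h_*$ be the infimum of all $h$ with $\cH_2\ge0$. By continuity and Propositions \ref{P3} and \ref{P4}, $\cH_2\ge0$ at $h_*$, and $h_0<h_*\le\pi^2/16$. Assertion (iii) holds by definition.

By Proposition \ref{P6} and Lemma \ref{L1}, $\cH_2$ is positive for every $h>h_*$. Lemmas \ref{L1} and \ref{L2} now give (i). They also show that $\cH\ge0$ at $h_*$, and that only $\cH_2$ can contribute to the kernel there besides translations.

If $\cH_2$ were positive at $h_*$, it would be coercive and would remain so for slightly smaller $h$. Hence it has a kernel, and $h_*<\pi^2/16$ by Proposition \ref{P3}.

It remains to show that this kernel is one-dimensional. Put $z_\pm=pu\pm qv$. By the formula for $\cH_k$ in \cite[Section 3.3]{LM}, the only term coupling $z_+$ and $z_-$ is $-\frac12\int gz_+z_-\,r\dif r$, with
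\[
g=2p+2qC+q^2-p^2=(p-q)(2-a)+2qy .
\]
We have $q\le p_0\le\sqrt h\le\pi/4$. For $y\le1$, $g>0$ because $a\le3$ and $p-q\le qy$. For $y\ge1$, $g>0$ because $p\le w+q<2$. Thus $(|z_+|,|z_-|)$ belongs to the kernel whenever $(z_+,z_-)$ does. By the strong maximum principle, $z_+$ has no zero for a nontrivial kernel element. Two independent elements would have a combination with such a zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The proofs in \cite[Sections 5 and 6]{LM} use the size of $h$ only through the conclusions of Theorem \ref{thm1}(i), the regularity and decay of $\m_0$, and $\theta'(0)\ne0$. They therefore apply for $h>h_*$. For $h<h_*$, Theorem \ref{thm1}(iii) and density give a smooth compactly supported direction of negative second variation.
\end{proof}

\appendix
\section{Properties of the polar profile}\label{A}

\begin{proof}[Proof of Proposition \ref{P1}]
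We first prove (ii)--(v) for an arbitrary profile. The comparison of $p\pm q$ with $w$ follows the triangle inequalities of \cite{Du,Li}.

(ii) On a maximal interval where $G<0$ we have $p<q$, so $q$ decreases. Then $G_y$ can only change sign from positive to negative there. This is impossible, since $G$ vanishes at both ends. Hence $\lambda\ge1$, and also $2p_0\ge h$.

With $d=p-q$, \eqref{pq} gives
\[
(w^2-d^2)_t=2(1-C)\big[d^2-y(2d+h)\big],\qquad
(a^2-w^2)_t=2y\Big[\frac{w^2}{2h}(2a-h)-a^2\Big].
\]
At $d=w$ the first bracket is $w^3/h+\frac32w^2-4w-2h$. As $r$ increases, it changes sign at most once, from positive to negative. Since $d<w$ for small and for large $r$, it follows that $d\le w$.

A component of $\{a<w\}$ is bounded. At its right end the second bracket is nonnegative, so $w\ge3h/2$ there, and hence on the component. Next, $a_t=-ya+rS(2q-h)<0$ whenever $a\le h$. So $a>h$ on the component. The second bracket is concave in $a$, positive at $a=h$, and nonnegative at $a=w$. Thus $a^2-w^2$ has positive derivative on the component, which must therefore start at $r=0$.

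(iv) If $b\ge-1$ at some $\theta$, then $|p-w|\le q$ on $(0,\theta]$, and \eqref{Phi} gives $\Phi\le f$. By \eqref{Phi} we always have $\Phi\ge-(\theta-SC)$. For $\theta\le\pi/2$ we have $\theta-SC\le\frac\pi2S(1-C)$, because the ratio of the two sides is increasing. This gives the second claim.

(iii) The first bound follows from $G_y\le2S^2/h$. The second follows from $G_y\le4rS$ and $\int_0^yS\dif y\le\frac\pi4yS$ for $y\le1$. By (iv) and the first bound, for $1\le y\le1.06$,
\[
(h\varrho)^2\le\frac{y(3-y)}{3(2-y)^2}+\frac\pi2h\varrho,
\]
so $h\varrho<2$. Finally, \eqref{pq} implies
\begin{equation}\label{qq}
-(r^2q_t)_t=r^3S\big[p^2+q^2+C(2q-h)\big].
\end{equation}
Hence $q$ has no local minimum with $C\le0$ and $2q<h$. Since $2q\ge h$ at $y=0$ and $y=1$, the same holds in between.

(v) This is clear from \eqref{G} if $h\varrho<2$. Otherwise $rS\ge2(1-C)/h$, and (iv) gives
\[
\lambda_t\ge(1-C)\Big(\frac{4-\pi}h-\frac{\lambda^2-1}2\Big)>0 .
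\]

\emph{Uniqueness.} Let $r_1,p_1,q_1$ belong to a second profile, as functions of $\theta$. Its energy divided by $2\pi$ is
\[
\mathcal E_1=\int_0^\pi\big[\tfrac12(p_1^2+q_1^2+w^2)-2S^2p_1\big]\frac{r_1}{p_1}\dif\theta .
\]
By \eqref{Phi}, the integrand equals
\[
\big[\tfrac12(p_1-p)^2+\tfrac12(q_1-q)^2-b(p_1-p)(q_1-q)\big]\frac{r_1}{p_1}+bS+(\Phi r_1)_\theta .
\]
Write $b=\tilde b-\delta/(2pq)$ with $\delta=(w^2-a^2)_+$, so that $|\tilde b|\le1$. The part containing $\delta$ in the bracket contributes
\[
-\frac14\int\delta\,\partial_\theta(r_1-r)^2\dif\theta=\frac14\int\delta_\theta(r_1-r)^2\dif\theta\ge0 .
\]
Thus $\mathcal E_1\ge\int bS\dif\theta$, which is the corresponding energy of the first profile. By symmetry equality holds. Hence $q_1=q$ for small $\theta$, and the profiles coincide.

(i) The proof of Lemma \ref{L1} for $k=0$ used only (ii). So the linearization $\mathcal L_0$ of \eqref{ode}, with principal part $-\partial_r^2$, is positive and invertible on functions $\eta$ with $\eta e^{\mathrm i\psi}\in H^2(\R^2)$. The implicit function theorem gives a smooth local branch of solutions. These are profiles, by $C^1$ convergence on bounded intervals and the maximum principle for large $r$. By uniqueness, the profile depends smoothly on $h$.

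With $\kappa$ as in Section \ref{s5}, the derivative $\partial_\kappa\theta$ at fixed $r$ solves $\mathcal L_0\partial_\kappa\theta=2S^2/r$. Testing with its negative part shows $\partial_\kappa\theta\ge0$. This means $\beta\ge0$, which is (i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
(i) For $C\le0$ the bracket in \eqref{qq} is at least $2q^2-(2q-h)_+\ge0$, and it is not identically zero near $r=0$. So $q_t<0$ there, and for $C\ge0$ this is clear from \eqref{pq}.

For $y\le1$ we have $\lambda\le L\le1+y$. If $\lambda\le1+\ell y$ on $[0,1]$, integration of \eqref{G} gives
\begin{equation}\label{Z}
Z\le R\Big(\frac{(1+\ell)(2-y)}{1+\ell y}\Big)^{\ell/(1+2\ell)} .
\end{equation}
For $C\ge0$ we have $(\lambda S^2)^2\le(1-C^2)(\frac{11}3+4C)<4.5$, so $(\log r)_C\ge0.47$.

\emph{Three further estimates.} First suppose $\sqrt hR\ge1.6$. For $C\ge0$ we then have $q^2/w^2\le0.21$, and \eqref{Phi} gives
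\[
\Phi_\theta+2S^2\ge\sqrt{w^2-q^2}\ge w-0.53\,q^2/w .
\]
Moreover,
\[
\int_0^{\pi/2}\frac{q^2}w\dif\theta\le\frac1{\sqrt{2h}R^2}\int_0^1e^{-0.44C}\dif C\le\frac{0.573}{\sqrt hR^2}.
\]
At $y=1$ we have $-\Phi=hR-G/(2R)$ and $G\le4/(3h)$. Therefore
\[
hR-\frac2{3hR}-\frac{0.31}{\sqrt hR^2}\le\frac\pi2-(4-2\sqrt2)\sqrt h .
\]
The left side is increasing in $R$. At $(h,R)=(0.532,2.45)$ the two sides, rounded, are $0.7211$ and $0.7163$. At $(\pi^2/16,2.06)$ they are $0.6531$ and $0.6506$. Hence
\begin{equation}\label{R}
R<2.45\ \text{ at }h=0.532,\qquad R<2.06\ \text{ at }h=\pi^2/16 .
\end{equation}

Second, for $h\le\hc$ and $y\le1$ we have $\sqrt h\le h\varrho\le hR$. So
\begin{equation}\label{nu}
\nu\ge\nu_0:=\frac{1-\max\{1-\sqrt h,\,hR-1\}^2}h,\qquad\lambda^2\ge1+\frac{2\nu_0\,y(3-y)}{3(2-y)} .
\end{equation}

Third, suppose $l\le l_0<1$ for $C\ge0$. Since $(\log rS)_C=(l-C)/S^2$,
\begin{equation}\label{rS}
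rS\le R(1+C)^{\frac{1+l_0}2}(1-C)^{\frac{1-l_0}2}\le R\Big(1+l_0C-\frac{1-l_0^2}2C^2\Big).
\end{equation}
The last step holds because the product of powers has second derivative at most $-(1-l_0^2)$.

(ii) Suppose $R\le2.45$ at $h=1/2$. Then $\nu_0\ge1.8$, so at $y=1$ we have $G\ge2.4$ and $a>w$. Proposition \ref{P1}(iv) gives $R/2-G/(2R)\ge-f>0.742$, whereas the left side is below $0.736$. So $R>2.45$ at $h=1/2$, and \eqref{R} yields $h_0$.

At $h_0$ we have $\nu_0\ge1.7$. By \eqref{nu}, $\lambda\ge1+0.78y$ for $y\le1$, and $\lambda\ge1.8$ at $y=1$. Hence
\[
-(\log Z)_y\ge\frac{0.78}{(1+0.78y)(2-y)}\ge\frac{1.05}{3.5-1.05y},
\]
which gives the lower bound for $Z$.

For $y\le1$ we also have $-(\log Z)_y\le1/2$. So $s=yZ+1-y\le2.45\,ye^{(1-y)/2}+1-y\le2.45$. For $C\ge0$, Proposition \ref{P1}(v) allows $l_0=5/9$ in \eqref{rS}, and this gives $s<2.49$.

(iii) By \eqref{R} and \eqref{nu}, $\nu_0\ge1.5$, so $\lambda\ge\sqrt3$ at $y=1$. Proposition \ref{P1}(v) and \eqref{rS} with $l_0=0.58$ give the claims for $C\ge0$.

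For $y\le1$, Proposition \ref{P1}(iii) allows $\ell=1/(2h)$ in \eqref{Z}. With $R$ replaced by $2.06$, the right side of \eqref{Z} is at most $3.07-1.01y$ at $y=0$ and $y=1$. The ratio of the linear function to it first increases and then decreases. So $Z\le3.07-1.01y$ throughout.
\end{proof}

\section{The linearized profile equation}\label{B}

\begin{proof}[Proof of Proposition \ref{P5}]
We have $1/2<h<1$ and $\varrho\ge1/\sqrt h$. We also know that $\beta\ge0$ and $(r\beta)'=\alpha$. Put
\[
F=\tfrac12\dot G=r^2p^2\Delta,\qquad J=rp^2\alpha,\qquad\Psi=-\dot\Phi=pS(\lambda\alpha-\beta b).
\]
These vanish at $r=0$ and $r=\infty$, since $\partial_\kappa\theta\,e^{\mathrm i\psi}\in H^2$ and $\theta$ decays exponentially. Restore $\kappa$ in front of the term $2S^2$ in \eqref{pq} and \eqref{Phi}, so that $G_y=4\kappa rS-2hr^2$. Differentiation gives
\begin{gather*}
F_y=2r^2q\big[j-(h\varrho-1)\beta\big],\qquad\Psi_\theta=2jS^2+q(\alpha b-\beta l),\\
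J_\theta=S^2(2j-\beta U),\qquad\text{where }U=2-(p+2qC)/S^2 .
\end{gather*}

(i) On a maximal interval where $F<0$, both $\beta$ and $\varrho$ increase with $y$. Once $F_y$ is negative there, it stays negative, so $F$ cannot return to zero. Hence $\Delta\ge0$ and $\beta$ is nonincreasing.

Next, $(F-\beta G)_y=2r^2q(j-\beta)-\beta_yG$ has integral zero. If $\beta\le j$ everywhere, this forces $\beta\equiv j$ and $F=jG\not\equiv0$, which contradicts $\Delta\equiv0$. Thus $\beta(0)>j$, and we may normalize $\beta(0)=1$ with $j<1$. Now
\[
(G-F)_y=2r^2q\big[1-j-(h\varrho-1)(1-\beta)\big]
\]
changes sign at most once, from positive to negative. So $F\le G$, that is, $\Delta\le1-l^2$.

To prove $\alpha\ge0$, we show that $U/r$ decreases wherever it is positive. By \eqref{pq},
\[
V:=\frac{S^2}q(U-U_t)=C(2\lambda^2-5)+4rS-hr^2 .
\]
For $y\le1$ we use $h\varrho\le2$, $\varrho\ge1$ and $\lambda\le1+y$ to get $V\ge2S^2-3y(1-y)>0$. For $C\ge0$, the condition $U>0$ means $2rS>\lambda+2C$. Proposition \ref{P1}(iv) then gives
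\[
V\ge\tfrac12(3C-1)\lambda^2+1.21\lambda+0.5-2.08C .
\]
The right side is positive at $\lambda=1$. If $C\ge1/3$, it increases with $\lambda$. If $C\le1/3$, then $\lambda\le2.4$, and it is concave in $\lambda$ and positive at $2.4$. Hence $V>0$.

Suppose $J<0$ on a maximal interval $(r_1,r_2)$. Then $r_1>0$, since $\alpha(0)=1$, and $\beta U\le2j$ at $r_1$. On the interval $r\beta$ decreases, so $\beta U=(r\beta)(U/r)<2j$. Thus $J$ decreases in $r$ and cannot return to zero. This proves $\alpha\ge0$.

(ii) Since $\alpha,\beta\ge0$, the ratio $w/a$ at fixed $\theta$ is largest at $h_0$. There Proposition \ref{P2} gives
\[
\frac{w^2}{a^2}=\frac{2h_0Z^2}{(2-y)(1+\lambda)^2}\le\frac{2.012}{(1-y/2)^{1/3}(1+y)^{2/3}(1+0.39y)^2}.
\]
The function $\frac{0.78(1+y)}{1+0.39y}-\frac{1+y}{3(2-y)}$ is concave, and exceeds $\frac7{12}$ at $y=0$ and $y=3/4$. Comparing logarithmic derivatives shows that the denominator above is at least $(1+y)^{5/4}$ on $[0,3/4]$. Since $1.75^{5/4}>2.012$, the second claim follows from Proposition \ref{P1}(ii).

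(iii) For $y\le1$ we have $\Omega^2=2h(1-C)\varrho^2\ge2$. Proposition \ref{P2}(i) at $y=0$ gives $\sqrt hR\ge2^{1/3}$. Therefore $\Omega^2=2hr^2/y\ge2$ for $1\le y\le3/2$. For later use, it also gives $\Omega^2\ge2^{2/3}e^{0.47}>5/2$ for $y\ge3/2$.

(iv) Let $\theta\le\pi/3$ and $\sigma=\sin(\theta/2)\le1/2$. Put
\[
e=\bar b-b,\qquad T=pSe=\tfrac23S(p-q)-\Phi,\qquad Y=\Psi-(c+\beta)T .
\]
We must show $T>0$ and $Y<0$. Both hold for small $\theta$. Indeed, $b\to1/2$, and integrating the equation for $J$ gives $\lambda\alpha\le\beta/2+o(1)$.

We have $\Omega^2=(\lambda-1)(\lambda-\frac13)+2\lambda e$. From \eqref{pq} and \eqref{Phi},
\[
\frac{pT_\theta}{q^2}=\frac13(\lambda-1)\Big(\lambda-\frac53\Big)+\frac{\lambda e}3
-\sigma^2\Big(\frac43(\lambda-1)^2+\frac23\Omega^2\Big)+rS\Big(2\lambda-\frac43\Big).
\]
We claim that, wherever $e\ge0$,
\begin{equation}\label{D}
\mathcal D:=\frac{pT_\theta}{q^2}-be-\frac{10}9\lambda rS\,\frac{\lambda-\bar b}{\lambda-b}>0 .
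\end{equation}
This excludes a first zero of $T$. At a first zero of $Y$ we have $\lambda\alpha=\beta b+(c+\beta)e$. Since $|b|\le1$, this gives $\alpha b-\beta l\le l(c+\beta)be$. Since $\alpha\le\beta$, it also gives $\frac2{c+\beta}\le\frac{10}9\frac{\lambda-\bar b}{\lambda-b}$. With $j\le1$ and $\beta_\theta\ge0$ we obtain $pY_\theta\le-(c+\beta)q^2\mathcal D<0$, a contradiction.

It remains to prove \eqref{D}. The coefficient of $rS$ in $\mathcal D$ is
\[
W=\frac89\lambda-\frac43+\frac{10}9\frac{\lambda e}{\lambda-b},
\]
which is positive, as we see below. Moreover $rS=2\sigma(1-\sigma^2)\Omega/\sqrt h\ge\frac32\sigma\Omega$. Inserting this gives a lower bound for $\mathcal D$ which is concave in $\sigma$ for fixed $\lambda$ and $e$. Its values at $\sigma=0$ and $\sigma=1/2$ are
\[
\mathcal D_0=\frac13(\lambda-1)\Big(\lambda-\frac53\Big)+e\Big(\frac\lambda3-b\Big),\qquad
\mathcal D_1=\frac34\Omega W-\frac{\lambda^2-1}6-be .
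\]
We check that both are positive, using $\Omega^2\ge5/2$.

Let $\lambda\ge2$. Then $W>0$ and $\mathcal D_0\ge\frac19-\frac1{144}$. Also $\frac56\Omega\frac{\lambda e}{\lambda-b}\ge be$ and $\Omega\ge\max\{1.58,\lambda-\frac34\}$. So
\[
\mathcal D_1\ge\big(\tfrac23\lambda-1\big)\max\{1.58,\lambda-\tfrac34\}-\tfrac16(\lambda^2-1)>0 .
\]

Let $1\le\lambda\le2$. The bound $\Omega^2\ge5/2$ implies
\[
e\ge\frac32-\frac23\lambda,\qquad\frac\lambda3-b\ge\frac3{4\lambda}-\frac\lambda6>0 .
\]
Thus $\mathcal D_0>0$ for $\lambda\ge5/3$, and $\mathcal D_0\ge0.06-\frac1{27}>0$ for $\lambda\le5/3$. Since $\frac{\lambda e}{\lambda-b}\ge\min\{e,\frac23\}$, we have $W\ge\frac8{27}\lambda$. Finally $be\le\bar b^2/4$, so
\[
\mathcal D_1\ge0.35\lambda-\tfrac16(\lambda^2-1)-\tfrac14\bar b^2 .
\]
The right side is concave in $\lambda$ and positive at $\lambda=1$ and $\lambda=2$.
\end{proof}

\end{document}
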